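# A short proof of Glutsyuk's theorem on the invariant curves of exotic dual billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glutsyuk determined the level curves, the invariant fibers and the type of dynamics of all exotic rationally integrable dual billiards. We give a short elementary proof. In suitable coordinates, every level curve or invariant fiber is given by graphs of rational functions or by curves of bidegree (2,2). The genera, parametrizations, holomorphic differentials and degenerate fibers are read off from these equations.

## 1. Introduction

### 1.1. The billiards

Let $\gamma\subset\mathbb{CP}^2$ be the conic $w=z^2$. On the tangent line $L_P$ at $P=(z_0,z_0^2)$ use the coordinate $s=z-z_0$. A *dual billiard* on $\gamma$ is a family of involutions
$$\sigma_P:\ s\mapsto-\frac{s}{1+f(z_0)s}.$$
An *integral* is a rational function $R(z,w)$ whose restriction to each $L_P$ is $\sigma_P$-invariant.

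The phase space $M=\{(Q,P):Q\in L_P\}$ is a double cover $\pi:M\to\mathbb{CP}^2$, $\pi(Q,P)=Q$, branched over $\gamma$. Let $I$ be its deck involution and let $J(Q,P)=(\sigma_PQ,P)$. The *billiard map* is $F=I\circ J$. The level curves and the invariant fibers are
$$\Gamma_\lambda=\{R=\lambda\},\qquad S_\lambda=\pi^{-1}(\Gamma_\lambda).$$

Glutsyuk [G1] classified the dual billiards with a nonconstant integral. Those not defined by a pencil of conics are called *exotic*. Up to complex projective equivalence, they and their integrals are as follows.

| type | $f(z)$ | $R$ |
|---|---|---|
| (a1), $m=2N+1$ | $(2-2/m)/z$ | $(w-z^2)^{2N+1}\big/\prod_{j=1}^N(w-c_jz^2)^2$ |
| (a2), $m=2N+2$ | $(2-2/m)/z$ | $(w-z^2)^{N+1}\big/\big(z\prod_{j=1}^N(w-c_jz^2)\big)$ |
| (b) | $\frac{5z-3}{2z(z-1)}$ | $(w-z^2)^2\big/\big((w+3z^2)(z-1)(z-w)\big)$ |
| (c) | $\frac{8z-4}{3z(z-1)}$ | $(w-z^2)^3/K_c^2$ |
| (d) | $\frac{7z-4}{3z(z-1)}$ | $(w-z^2)^3\big/\big((w+8z^2)(z-1)K_d\big)$ |

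Here $N\ge1$, $c_j=1-m^2/(m-2j)^2$, and
$$K_c=8z^3-8z^2w-8z^2-w^2-w+10zw,$$
$$K_d=w+8z^2+4w^2+5wz^2-14zw-4z^3.$$
Our (b) and (c) are types 2b1 and 2c2 of [G1]. The other real forms, 2b2 and 2c1, are covered at the end of Section 2.

### 1.2. The theorem

On $M$ we have $s^2=z^2-w$. Put
$$x=\frac zs,\qquad y=\frac{1-z}s,\qquad u=\frac{w-z}s,\qquad X=x^2=\frac{z^2}{z^2-w}.$$
In cases (b) and (d) define a function $t$ on the plane and polynomials $p(t)$, $q(t)$ by
$$\text{(b)}\quad t=\frac{z^2-w}{z(z-1)},\qquad p=(1-\lambda)t+\lambda,\qquad q=t^2-4\lambda t+4\lambda;$$
$$\text{(d)}\quad t=\frac{(9X-1)(z-1)}z,\qquad p=(1+4\lambda)t+1,\qquad q=\lambda t(t-6)^2+9.$$

The *exceptional* values of $\lambda$ are $0$ and $\infty$, together with $1,\frac43$ in case (b), $-\frac9{64}$ in case (c), and $-\frac13,-\frac9{32}$ in case (d). The words "rational", "elliptic" and "coordinate", applied to a curve, refer to its normalization.

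**Theorem 1** (Glutsyuk [G2]). *The map $F$ is birational and preserves $R$ and $\omega=s^{-3}dz\wedge dw$. For every non-exceptional $\lambda$ the curve $\Gamma_\lambda$ is irreducible, $F$ preserves each component of $S_\lambda$, and the following hold.*

1. *In cases (a1) and (a2), $\Gamma_\lambda$ is rational. The fiber $S_\lambda$ consists of two rational curves in case (a1) and of one in case (a2). On each of them $x$ is a coordinate, and $F$ acts by $x\mapsto x-2/m$.*
2. *In cases (b) and (d), $\Gamma_\lambda$ is rational with coordinate $t$, and $S_\lambda$ is the elliptic curve $v^2=p(t)q(t)$.*
3. *In case (c), $\Gamma_\lambda$ is elliptic, and $S_\lambda$ consists of two curves, each projected birationally onto $\Gamma_\lambda$.*
4. *In cases (b), (c), (d), $F$ is a translation on each component of $S_\lambda$, and*
$$\eta=\frac{dw}{s^3\,\partial R/\partial z}$$
*is a nonzero invariant holomorphic differential on it. In cases (b) and (d), $\eta=\pm dt/(\lambda v)$.*

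*For exceptional $\lambda\ne0$ in cases (b), (c), (d), the components of $\Gamma_\lambda$ are those of Table 1, and all are rational. The preimage in $M$ of a component marked † consists of two rational curves. The preimage of any other component is one rational curve.*

**Table 1.**

| type | $\lambda$ | components of $\Gamma_\lambda$ | Morse points $(z,w)$ |
|---|---|---|---|
| (b) | $1$ | line $z=0$; cubic† $X=(t-2)^{-2}$ | $(0,-1)$ |
| (b) | $\frac43$ | conics $t=4$ and $X=1/(4-3t)$ | $(\frac13,1)$ |
| (b) | $\infty$ | lines $z=1$ and $z=w$; conic† $w=-3z^2$ | $(1,-3)$, $(-\frac13,-\frac13)$ |
| (c) | $-\frac9{64}$ | conics† $9x^2=1$, $9y^2=1$, $9u^2=1$ | $(\frac12,-2)$, $(-\frac14,-\frac12)$, $(\frac54,1)$ |
| (c) | $\infty$ | cubic† $K_c=0$, with a node at $(\frac12,1)$ | none |
| (d) | $-\frac13$ | cubics $t=3$ and $X=1/(t^2-9t+9)$ | $(\frac25,\frac85)$ |
| (d) | $-\frac9{32}$ | conic $t=8$; quartic† $X=\frac49(t-2)^{-2}$ | $(\frac1{10},-\frac45)$ |
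| (d) | $\infty$ | line $z=1$; conic† $w=-8z^2$; cubic† $X=4(t-6)^{-2}$ | $(1,-8)$, $(-\frac12,-2)$ |

The last column belongs to Theorem 2 in Section 6, which recovers the results of [G2] on critical and indeterminacy points.

### 1.3. Previous work and what is new

The invariant area form is due to Tabachnikov [T]. Irreducibility of a generic $\Gamma_\lambda$ was proved in [G3]. To our knowledge, the only proof of Theorem 1 is that of [G2]. It uses the irreducibility result, asymptotics of orbits near $\gamma$, and the bound on automorphism groups of curves of genus at least two. It then treats the cases using auxiliary pencils of conics and cubics, elimination, $\delta$-invariants and a monodromy argument.

What is new here is the proof, which uses none of these tools. It rests on the normal forms (3), (4) and (8) below:

- In cases (b) and (d), $R$ is fractional-linear in $X$, so the level curve is the graph $X=p(t)/q(t)$.
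- In case (c), $-1/R$ is the square of $9xyu+x+y+u$. This also gives an explicit smooth model of the elliptic curves.

Beyond the list in Section 1.1, the proof of Theorem 1 uses only textbook facts on curves of genus one. The coordinate $x$ in case (a) and the function $t$ in case (b) already appear in [G2]. Deducing the translation property from an invariant area form is a standard argument for integrable maps; see [D].

## 2. The billiard map

The involution $I$ fixes $z$ and changes the sign of $s$. In the coordinates $(z_0,s)$,
$$I(z_0,s)=(z_0+2s,\,-s),\qquad J:\ (z_0,\,1/s)\mapsto(z_0,\,-1/s-f(z_0)).\tag{1}$$
Both are birational involutions preserving $R$. Since $w=z^2-s^2$ and $z=z_0+s$,
$$\omega=2\,dz\wedge d(1/s)=2\,dz_0\wedge d(1/s).\tag{2}$$
The first expression gives $I^*\omega=-\omega$, and the second gives $J^*\omega=-\omega$. So $F$ is birational and preserves $R$ and $\omega$. (This proof of $F^*\omega=\omega$ works for any $C^1$ function $f$.)

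The map $I$ is biregular, and $J$ is biregular outside finitely many rational curves $z_0=\mathrm{const}$. Hence $F$ maps any component of $S_\lambda$ on which $z_0$ is nonconstant birationally onto a component of $S_\lambda$. This applies in particular to elliptic components.

**Lemma.**

*(i) Suppose that $R$ vanishes to odd order on $\gamma$ and that $R=-1/h^2$ with $h$ rational on $M$. Then $h\circ I=-h$ and $h\circ F=h$.*

*(ii) Let $C$ be a reduced $F$-invariant elliptic component of $S_\lambda$, where $\lambda\ne0,\infty$. If $\eta|_C$ is holomorphic and nonzero, then it is $F$-invariant and $F|_C$ is a translation.*

*Proof.* (i) Both $I$ and $J$ send $h$ to $\pm h$. By (1), both fix the curve $s=0$ pointwise and send $s$ to $-s+O(s^2)$. The function $h$ has a pole of odd order along this curve, so both signs are minus.

(ii) We have $\omega=dR\wedge\eta$, and this equation along $C$ determines $\eta|_C$. Hence $F$ preserves $\eta|_C$. An automorphism $\tau\mapsto\alpha\tau+\beta$ of a complex torus preserves $d\tau$ only if $\alpha=1$. ∎

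**The other real forms.** Types 2b2 and 2c1 are projectively equivalent to (b) and (c), and their integrals correspond to $R$ and $-3R$ respectively [G1]. The form $\omega^{\otimes2}$ descends to $\mathbb{CP}^2$ with divisor $-3\gamma$. So a projective map preserving $\gamma$ multiplies $\omega$ by a constant. All statements therefore transfer to these two types, with $-\frac9{64}$ replaced by $\frac{27}{64}$ for 2c1.

## 3. Cases (a1) and (a2)

Over $\mathbb C^2\setminus\gamma$, the functions $x$ and $s\neq0$ are coordinates on $M$:
$$z=xs,\qquad w=(x^2-1)s^2.$$
This chart omits $\gamma$ and the line at infinity, on which $R=0$ and $R=\infty$. Put $\Pi(x)=\prod_j((1-c_j)x^2-1)$. Since $w-c_jz^2=s^2((1-c_j)x^2-1)$, we get
$$\text{(a1)}\quad R=-\frac{s^2}{\Pi(x)^2},\qquad\qquad\text{(a2)}\quad R=\frac{(-1)^{N+1}s}{x\,\Pi(x)}.$$

Let $\lambda\ne0,\infty$. In case (a1), $S_\lambda$ is the union of the two graphs $s=\pm\sqrt{-\lambda}\,\Pi(x)$. By Lemma (i) with $h=\Pi(x)/s$, the map $F$ preserves each graph and $I$ exchanges them. So each graph parametrizes $\Gamma_\lambda$ birationally.

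In case (a2), $S_\lambda$ is the graph $s=(-1)^{N+1}\lambda x\Pi(x)$. The involution $I$ acts on it by $x\mapsto-x$, so $X$ is a coordinate on $\Gamma_\lambda$.

Finally, $x=1+z_0/s$. By (1), $x\circ J=2-x-z_0f(z_0)=2/m-x$ and $x\circ I=-x$. Thus $x\circ F=x-2/m$. This proves part 1.

## 4. Cases (b) and (d)

### 4.1. Normal forms

The pair $(X,t)$ is a birational coordinate system on the plane. Its inverse is given by $w=z^2(1-1/X)$ and
$$\text{(b)}\quad z=\frac{tX}{tX-1},\qquad\qquad\text{(d)}\quad z=\frac{9X-1}{9X-1-t}.$$

In case (b) we have $w+3z^2=s^2(4X-1)$, $z-w=s^2(1-1/t)$ and $z-1=1/(tX-1)$. Therefore
$$R=\frac{t(tX-1)}{(t-1)(4X-1)}.\tag{3}$$

In case (d), substituting $w=z^2-s^2$ gives
$$K_d=\big(3z(z-1)-2s^2\big)^2-(z-1)^2s^2=s^4\big((3xy+2)^2-y^2\big).$$
Put $\theta=9X-1$, so that $w+8z^2=\theta s^2$ and $\theta y=-tx$. Completing the square,
$$\theta K_d/s^4=\theta(\theta y^2+12xy+4)=(\theta y+6x)^2-4=(t-6)^2X-4.$$
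Since $z-1=t/(\theta-t)$, we obtain
$$R=\frac{9X-1-t}{t\,\big(4-(t-6)^2X\big)}.\tag{4}$$

Write $G$ and $H$ for the numerator and denominator in (3) or (4). In both cases
$$G-\lambda H=q(t)X-p(t).\tag{5}$$

The map $(X,t)$ embeds an open set $\Omega\subset\mathbb{CP}^2$ in $\mathbb C^2$. The complement of $\Omega$ consists of four curves, on which $R$ is as follows.

| | $\gamma$ | $z=1$ in (b); $w=-8z^2$ in (d) | $z=0$ | line at infinity |
|---|---|---|---|---|
| (b) | $0$ | $\infty$ | $1$ | $\frac{z}{3(z-w)}$ |
| (d) | $0$ | $\infty$ | $-\frac{w}{1+4w}$ | $\frac{z}{8(4z-5w)}$ |

So for $\lambda\neq0,\infty$ every component of $\Gamma_\lambda$ meets $\Omega$, except the line $z=0$ in case (b) with $\lambda=1$. That line has multiplicity one, because
$$R=1+z(1+1/w)+O(z^2).\tag{6}$$

### 4.2. Non-exceptional values

Let $\lambda\ne0,\infty$. We find when $pq$ has a multiple root.

- **Case (b).** The discriminant of $q$ is $16\lambda(\lambda-1)$. At a root of $p$ we have $\lambda(t-1)=t$, hence $q=t(t-4)$. Since $p(0)\ne0$, a common root occurs only for $t=4$, $\lambda=\frac43$.
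- **Case (d).** We have $q'=3\lambda(t-2)(t-6)$, $q(6)=9$ and $q(2)=32\lambda+9$. So $q$ has a multiple root only for $\lambda=-\frac9{32}$. At a root of $p$ we have $4\lambda t=-1-t$, hence $4q=-t(t-3)(t-8)$. Since $p(0)\ne0$, a common root occurs only for $t=3$, $\lambda=-\frac13$ and for $t=8$, $\lambda=-\frac9{32}$.

Thus for non-exceptional $\lambda$ the polynomial $pq$ is squarefree of degree 3 or 4. By (5), $\Gamma_\lambda$ is the reduced graph $X=p/q$. Explicitly, $w=z^2(1-q/p)$ and
$$\text{(b)}\quad z=\frac{t\,p(t)}{\lambda(t-1)(4-t)},\qquad\qquad\text{(d)}\quad z=\frac{\lambda t^2-12\lambda t-9}{\lambda t(t-3)(t-8)}.\tag{7}$$
The fiber $S_\lambda$ is the curve $x^2=p/q$. With $v=qx$, this is the elliptic curve $v^2=pq$. This proves part 2.

By (2), $\omega=2\,(dz/z)\wedge dx$. The formulas for $z$ in Section 4.1 give $\partial_t\log z=\mp1/G$, with the upper sign in case (b). Hence $\omega=\pm2\,dx\wedge dt/G$. Along $S_\lambda$ we have $G=\lambda H$, and (5) gives $\partial_xR=2v/H$. Therefore
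$$\omega=dR\wedge\frac{\pm dt}{\lambda v}\quad\text{along }S_\lambda.$$
So $\eta=\pm dt/(\lambda v)$, which is holomorphic and nonzero. Lemma (ii) gives part 4 in these two cases.

*Remark.* In case (b), (7) is the parametrization of [G2]. In case (d), the parameter $T$ of [G2] is related to ours by $t=(T+3)/(1-\lambda T)$. This substitution turns $pq$ into the quartic of [G2]:
$$(1-\lambda T)^4pq=(1+3\lambda)^2(T+4)\big((9\lambda^2+\lambda)T^3+(36\lambda^2-3\lambda)T^2-36\lambda T+9\big).$$

### 4.3. Exceptional values

For $\lambda=\infty$ the equation in $\Omega$ is $H=0$, which is already factored. For the other nonzero exceptional values, $qX-p$ is a constant multiple of the following polynomial:
$$\begin{array}{ll}
\text{(b)},\ \lambda=1: & (t-2)^2X-1,\\
\text{(b)},\ \lambda=\frac43: & (t-4)\big((3t-4)X+1\big),\\
\text{(d)},\ \lambda=-\frac13: & (t-3)\big((t^2-9t+9)X-1\big),\\
\text{(d)},\ \lambda=-\frac9{32}: & (t-8)\big(9(t-2)^2X-4\big).
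\end{array}$$
Together with the curves outside $\Omega$, this gives the components in Table 1. The curves $t=4$, $t=3$, $t=8$ are respectively
$$w=z(4-3z),\qquad(4z-1)w=z^2(8-5z),\qquad w+8z^2=9zw.$$
The remaining degrees follow from $\deg R=4$ or $6$.

The preimages in $M$ are found by taking a square root. Over $t=\mathrm{const}$ the preimage has coordinate $x$. Over $z=\mathrm{const}$ it has coordinate $s$. Over $w=-8z^2$ it splits as $s=\pm3z$. Over a graph $X=r(t)$ it is $x^2=r(t)$. In the marked cases $r$ is a square, so the preimage splits. In the two unmarked cases it is a smooth conic in the variables $(1/x,t)$.

## 5. Case (c)

### 5.1. Normal form

Direct expansion gives
$$z(1-z)+(w-z)=-s^2,\qquad K_c=9z(1-z)(w-z)+(1+w-z)s^2.$$
Dividing by $s^2$ and $s^3$ respectively, we obtain
$$xy+yu+ux=-1,\qquad R=-\frac1{h^2},\qquad h=\frac{K_c}{s^3}=9xyu+x+y+u.\tag{8}$$

Let $\mathcal Q\subset\mathbb C^3$ be the quadric in (8). The relation $[x:y:u]=[z:1-z:w-z]$ makes it an unramified double cover of $\mathbb{CP}^2\setminus\gamma$. Its part $x+y\ne0$ is $\pi^{-1}(\mathbb C^2\setminus\gamma)$. There $(x,y)$ are coordinates, with
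$$s=\frac1{x+y},\qquad z=\frac{x}{x+y},\qquad u=-\frac{xy+1}{x+y}.$$
On the line at infinity, $R=-z^2/(64(z-w)^2)$ is nonconstant. So this chart misses no component of $S_\lambda$ for $\lambda\ne0$.

Consequently $S_\lambda$ is birational to $B_\mu\cup B_{-\mu}$, where $\mu^2=-1/\lambda$ and $B_\mu\subset\mathbb{CP}^1\times\mathbb{CP}^1$ is the curve of bidegree (2,2) defined by
$$\Phi:=(x+y)(h-\mu)=(x+y)^2-(9xy+1)(xy+1)-\mu(x+y)=0.$$

### 5.2. Smoothness

On the boundary curves $x=\infty$, $y=\infty$ and $x+y=0$, the equation of $B_\mu$ becomes respectively
$$9y^2=1,\qquad 9x^2=1,\qquad(9x^2-1)(x^2-1)=0.$$
These equations have the full degrees $2,2,4$ and simple roots. So $B_\mu$ is smooth along the boundary.

Elsewhere, a singular point of $B_\mu$ is a critical point of $h$ on $\mathcal Q$. At such a point, for some $\kappa$,
$$(9yu+1,\ 9ux+1,\ 9xy+1)=\kappa\,(y+u,\ u+x,\ x+y).$$
Subtracting gives $(x-y)(9u-\kappa)=0$ and its cyclic permutations. So $x,y,u$ cannot be pairwise distinct. Up to permutation there are two possibilities.

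- If $x=y=u$, then $3x^2=-1$ and $h=0$.
- If $x=y\ne u$, then $\kappa=9x$, and the third equation gives $9x^2=1$. So $(x,y,u)=\pm(\frac13,\frac13,-\frac53)$ and $h=\mp\frac83$.

Hence $B_\mu$ is smooth for $\mu\ne0,\pm\frac83$, that is, for every non-exceptional $\lambda$.

A smooth curve of bidegree (2,2) is connected of genus one, and $dy/\Phi_x$ is a nonzero holomorphic differential on it. By Lemma (i), $F$ preserves each of $B_{\pm\mu}$ and $I$ exchanges them. So each projects birationally onto $\Gamma_\lambda$. This proves part 3.

By (2), along $B_\mu$ we have
$$\omega=\frac{2\,dx\wedge dy}{x+y}=dh\wedge\frac{2\,dy}{\Phi_x}=dR\wedge\frac{\mu^3dy}{\Phi_x}.$$
Thus $\eta=\mu^3dy/\Phi_x$, and Lemma (ii) gives part 4. Since $s^3=K_c/\mu$ on $B_\mu$, the corresponding holomorphic differential on $\Gamma_\lambda$ is $\mu\,dw/(K_c\,\partial R/\partial z)$.

### 5.3. Exceptional values

The value $\lambda=-\frac9{64}$ corresponds to $h=\pm\frac83$. On $\mathcal Q$,
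$$3h\mp8=(3x\pm1)(3y\pm1)(3u\pm1).$$
So the fiber consists of six plane sections of $\mathcal Q$. They are smooth conics, and $I$ exchanges them in pairs.

The value $\lambda=\infty$ corresponds to $\mu=0$, for which $\Phi=(x-y)^2-(3xy+1)^2$. So $B_0$ consists of the two rational curves $3xy+1=\pm(x-y)$, which $I$ exchanges. They cross transversally at the two points $x=y=u$, which lie over $(\frac12,1)$.

This gives the rows (c) of Table 1 and completes the proof of Theorem 1. ∎

## 6. Critical points and base points

Let $O=(0,0)$ and $U=(1,1)$, and let $E$ be the point of $\gamma$ at infinity. The base (indeterminacy) points of $R$ are $O,E$ in case (a), and $O,U,E$ otherwise.

In [G2] a base point is called critical for $\lambda$ if $\lambda$ is an *atypical* value there. This means that the local family of level curves is not topologically trivial near $\lambda$. We use the standard criterion [LW], [GLM]: in a pencil of plane curve germs without a common component, a value is typical exactly when its member is reduced and has the topological type of the general member.

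**Theorem 2** (Glutsyuk [G2]).

*(i) Outside the base points, the critical set of $R$ consists of the multiple level curves and the Morse points of Table 1. The multiple level curves are $\Gamma_0$ and, in cases (a1) and (c), $\Gamma_\infty$.*

*(ii) The atypical values are as follows.*

| | (a1) | (a2) | (b) | (c) | (d) |
|---|---|---|---|---|---|
| $O$ | $0,\infty$ | $0$ | $0$ | $0,\infty$ | $0,-\frac14$ |
| $U$ | – | – | $0,1$ | $0,\infty$ | $0,-\frac9{32},\infty$ |
| $E$ | $0,\infty$ | $0,\infty$ | $0$ | $0,\infty$ | $0$ |

*In cases (b), (c), (d) the typical germs are those of Table 2. In cases (b) and (d), the atypical germ at $U$ with $\lambda\ne0$ is an ordinary cusp transversal to $\gamma$ and to $z=1$, together with a smooth branch transversal to the cusp in case (d). In case (d) the germ of $\Gamma_{-1/4}$ at $O$ is singular and irreducible.*

*Proof of (i).* In case (a), the scaling $(z,w)\mapsto(rz,r^2w)$ multiplies $R$ by $r^2$ or $r$. So $dR\ne0$ wherever $R\neq0,\infty$. In case (a2), the components of $\Gamma_\infty$ are smooth and reduced, and they meet only at $O$ and $E$.

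In case (c), the critical points of $h$ were found in Section 5.2. Those with $h\neq0$ are transversal crossings of the conics of Section 5.3, and they project to the three listed points.

Consider cases (b) and (d). There are no critical points on a line where $R$ restricts to a Möbius function. For $\lambda\ne0,\infty$, the curve $\Gamma_\lambda\cap\Omega$ is a graph, possibly together with a line $t=\mathrm{const}$. The two cross transversally, at
$$(X,t)=(-\tfrac18,4),\quad(-\tfrac19,3),\quad(\tfrac1{81},8)$$
for $\lambda=\frac43,-\frac13,-\frac9{32}$ respectively. These are the listed points. Formula (6) gives the Morse point $(0,-1)$.

The components of $\Gamma_\infty$ are smooth outside the base points, so it remains to intersect them. In case (b) they are two lines and a conic, and we get the two listed points. In case (d), $K_d(1,w)=4(w-1)^2$, and on $w=-8z^2$ we have
$$(z-1)K_d=108z^3(z-1)(2z+1).$$
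The two simple zeros give the two listed points.

*Proof of (ii).* Multiple level curves are atypical. In case (a), the scaling identifies the germs for all $\lambda\ne0,\infty$, so these values are typical. In case (a2) these curves have one branch at $E$, since their parametrization by $X$ is polynomial. The curve $\Gamma_\infty$ has several branches there, so $\infty$ is atypical at $E$.

For the remaining germs we take, as in [G2], the lowest weighted homogeneous part of (numerator of $R$) $-\,\lambda\,$(denominator of $R$). Put
$$\zeta=z-1,\quad e=w-z^2,\quad g=w+8z^2,\quad\hat z=z/w,\quad\hat w=1/w.$$
Table 2 lists these initial forms up to sign. For $\lambda=\infty$, take the coefficient of $\lambda$.

**Table 2.**

| point | coordinates; weights | initial form | typical germ |
|---|---|---|---|
| (a2), $O$ | $z,w$; $1,2$ | $\lambda z\prod(w-c_jz^2)$ | $N+1$ smooth branches |
| (b), $O$ | $z,w$; $1,1$ | $w^2+\lambda w(z-w)$ | node |
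| (b), $U$ | $\zeta,e$; $1,1$ | $e^2+4\lambda\zeta(e+\zeta)$ | node |
| (c), $O$ | $z,K_c$; $1,3$ | $729z^6+\lambda K_c^2$ | two smooth branches, with cubic contact with each other and with $K_c=0$ |
| (d), $O$ | $z,g$; $1,3$ | $\lambda g(g+108z^3)-729z^6$ | two smooth branches, with cubic contact with each other and with $g=0$ |
| (d), $U$ | $\zeta,e$; $1,1$ | $e^3-9\lambda\zeta(2e+3\zeta)^2$ | ordinary triple point |
| (d), $E$ | $\hat z,\hat w$; $1,2$ | $\lambda\hat z(\hat w+8\hat z^2)(4\hat w+5\hat z^2)$ | three smooth branches: one transversal to the line at infinity, and two with at least cubic contact with $w=-8z^2$ and $4w=-5z^2$ respectively |

The other base points follow by symmetry. In case (b), the map $(z,w)\mapsto(\hat z,\hat w)$ preserves $R$ and exchanges $O$ and $E$. In case (c), the permutations of $x,y,u$ preserve $R$ and permute $O,U,E$ transitively.

When an initial form is squarefree, its factorization lifts to the germ by Hensel's lemma. All the factors here define smooth branches, and their mutual contact orders do not depend on $\lambda$. This gives the last column and shows that such $\lambda$ are typical.

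The forms are squarefree for all values not listed in the theorem. Indeed, the discriminants for (b) at $U$ and for (d) at $O$ are proportional to $\lambda(\lambda-1)$ and $\lambda(4\lambda+1)$. The form for (d) at $U$ equals $-81q(t)$ at $(\zeta,e)=(t,-9)$. The other rows are immediate.

Four listed values remain. Three are at $U$: $\lambda=1$ in case (b), and $\lambda=-\frac9{32},\infty$ in case (d). For each, Table 1 has a component $X=\mathrm{const}\cdot(t-t_0)^{-2}$ with $t_0\ne0$. By the formulas for $z$ and $w$ in Section 4.1, on this component $\zeta$ vanishes to order exactly two at $t_0$. Up to $O((t-t_0)^2)$, the ratio $e/\zeta$ equals $-t$ in case (b) and $-9/t$ in case (d). So this branch is an ordinary cusp, transversal to $e=0$ and $\zeta=0$, and $\lambda$ is atypical. In case (d) the two tangent cones are $(2e+9\zeta)^2(8e+9\zeta)$ and $\zeta(2e+3\zeta)^2$. Hence the remaining branch is smooth and transversal to the cusp.

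Finally, take $\lambda=-\frac14$ in case (d). In (7), $z$ vanishes only at $t=6$ and $t=\infty$, and $w=\infty$ at $t=\infty$. So the germ at $O$, which has multiplicity two, has a single branch. It is therefore singular, irreducible and atypical. ∎

## References

[D] J. J. Duistermaat, *Discrete Integrable Systems: QRT Maps and Elliptic Surfaces*, Springer, 2010.

[G1] A. Glutsyuk, *On rationally integrable planar dual and projective billiards*, arXiv:2112.07056.

[G2] A. Glutsyuk, *On exotic rationally integrable planar dual billiards I. Complex geometry and type of dynamics*, arXiv:2605.24434.

[G3] A. Glutsyuk, *On rationally integrable planar dual multibilliards and piecewise smooth projective billiards*, Nonlinearity 37 (2024), 065002.

[GLM] S. M. Gusein-Zade, I. Luengo, A. Melle-Hernández, *Bifurcations and topology of meromorphic germs*, in: New Developments in Singularity Theory, Kluwer, 2001, 279–304.

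[LW] Lê Dũng Tráng, C. Weber, *Équisingularité dans les pinceaux de germes de courbes planes et $C^0$-suffisance*, Enseign. Math. 43 (1997), 355–380.

[T] S. Tabachnikov, *Introducing projective billiards*, Ergodic Theory Dynam. Systems 17 (1997), 957–976.
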